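\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\FD}{Fr\'echet distance}
\newcommand{\mypar}[1]{\medskip\noindent{\sffamily\bfseries #1.}}

\title{Computing the Similarity Between Moving Curves\\ via Widest Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The synchronous dynamic \FD{} compares two moving curves under a matching that may change continuously over time. Buchin, Ophelders and Speckmann showed that, for curves with $P$ segments and $T$ time steps, it can be computed in $O(P^3T\log P\log(PT))$ time. We give a simpler proof, which also lowers the bound to $O(P^3T\log(PT))$. We express the distance as the width of a widest walk in a single weighted graph. The edges above any threshold form prefixes of a few shared lists, so a graph search solves the decision problem and a median search on the same lists finds the distance.
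\end{abstract}

\section{Introduction}

A shoreline or the front of a glacier, surveyed year after year, is a curve that changes with time. To compare two such records one has to decide which points of the two curves correspond. For a single snapshot, the \FD{} asks for an order-preserving correspondence that keeps corresponding points close. For a whole record, the correspondence should be allowed to drift but not to jump, and this couples the snapshots to each other.

Buchin, Ophelders and Speckmann~\cite{BOS} formalized this as the \emph{synchronous dynamic} \FD. Their main algorithmic result is that it can be computed in polynomial time. In this paper we give a short and elementary proof of that result.

\mypar{Definitions and Notation}
Let $P,T\ge1$ be integers. A \emph{moving curve} is a continuous map $[0,P]\times[0,T]\to\mathbb R^n$ that is bilinear on each unit square of the integer grid. It is given as a mesh of $P\times T$ quadrilaterals. We fix two moving curves $A$ and $B$ and a norm $\|\cdot\|$ on $\mathbb R^n$.

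A \emph{matching} is a continuous map $(x,t)\mapsto\pi_t(x)$ such that $\pi_t$ is a nondecreasing surjection of $[0,P]$ onto itself for each $t\in[0,T]$. Its \emph{cost} is the maximum of $\|A(x,t)-B(\pi_t(x),t)\|$ over all $x$ and $t$. The synchronous dynamic \FD{} $\delta$ is the infimum of the costs of all matchings. Requiring each $\pi_t$ to be a homeomorphism does not change $\delta$, since $(1-\lambda)\pi_t(x)+\lambda x$ tends uniformly to $\pi_t(x)$ as $\lambda\downarrow0$. By uniform continuity of $A$ and $B$, neither does admitting limits of matchings.

As in~\cite{BOS}, we compute with real numbers and charge constant time for a geometric computation on a constant number of quadrilaterals. Section~\ref{sec:decision} specifies the two such computations that we use.

\mypar{Related Work}
Alt and Godau~\cite{AG} computed the \FD{} between polygonal curves by combining the freespace diagram with parametric search~\cite{Megiddo,Cole}. For curves, parametric search can be avoided~\cite{HR,leash}. For surfaces the problem is NP-hard~\cite{Godau}, and for moving curves it is NP-hard once timestamps may be realigned~\cite{BOS}.

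The closest work is~\cite{BOS}, and we know of no later simplification or improvement of its synchronous dynamic algorithm. We take three ideas from it. A matching is obstructed by a chain of obstacles joining two sides of the freespace diagram. Obstacles can be indexed by grid points. For most pairs of obstacles, only their extent in time matters. For static curves such chains were later called \emph{cuts} and given a \emph{width}~\cite{SETH}, and they also serve as certificates~\cite{BKN}. We adopt these two terms.

The other ingredients are classical. Equation~\ref{eq:pi} is a one-sided form of McShane's extension formula~\cite{McShane}. Deleting visited items to search an implicit graph is as in Imai and Asano~\cite{IA}. Resolving comparisons at the unknown optimum with a decision algorithm is Megiddo's idea~\cite{Megiddo}, and the use of weighted medians follows Johnson and Mizoguchi~\cite{JM} and Cole~\cite{Cole}.

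\subsection{Results}

We prove the following deterministic bounds, which imply Theorem~9 and Corollary~10 of~\cite{BOS}. We do not treat the other classes of matchings studied there.

\begin{center}
\begin{tabular}{lll}
 & \cite{BOS} & this paper\\ \hline
deciding whether $\delta>\e$ & $O(P^3T\log P)$ & $O(P^3T)$, Theorem~\ref{thm:decision}\\
computing $\delta$ & $O(P^3T\log P\log(PT))$ & $O(P^3T\log(PT))$, Theorem~\ref{thm:main}
\end{tabular}
\end{center}

In Sections~\ref{sec:obstacles} and~\ref{sec:cuts} we show that $\delta$ is the largest width of a cut in one weighted graph, which does not depend on $\e$. The required matching is given by one formula, whose continuity in time is evident. In particular $\delta$ is an edge weight, so the classification of critical values into five geometric types in~\cite{BOS} is not needed.

In Section~\ref{sec:decision} we observe that the edges above a threshold form prefixes of shared lists. This replaces the sparsified graph of~\cite{BOS}, with its paths through dummy obstacles and its data structure for Pareto frontiers.

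In Section~\ref{sec:search} the same lists give sorted sequences of candidates for $\delta$. This replaces Cole's parametric search, and no sorting network or parallel algorithm is involved. The only algorithm that we quote is linear-time weighted median selection.

\section{Synchronous Dynamic Matchings}

Let $\Omega=[0,P]^2\times[0,T]$ and define
\[
f(x,y,t)=\|A(x,t)-B(y,t)\|\qquad\text{for }(x,y,t)\in\Omega .
\]
The $\e$-freespace is the set where $f\le\e$. We view a matching as the surface $y=\pi_t(x)$ in $\Omega$, so its cost is the maximum of $f$ on that surface. Every matching runs between the lower boundary $d$ and the upper boundary $u$, where
\[
d=\{(x,y,t)\in\Omega\mid y=0\text{ or }x=P\},\qquad
u=\{(x,y,t)\in\Omega\mid x=0\text{ or }y=P\}.
\]
We say that $z=(x,y,t)$ \emph{dominates} $z'=(x',y',t')$, written $z\succeq z'$, if $x\le x'$, $y\ge y'$ and $t=t'$. A matching that passes above $z$ must then pass above $z'$.

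\subsection{Obstacles}\label{sec:obstacles}

A \emph{grid point} is a point of $\Omega$ with integer coordinates. For a grid point $v=(i,j,k)$, let $Q_v$ be the set of points of $\Omega$ that differ from $v$ by at most $1$ in each coordinate. The \emph{route} from $z=(x,y,t)\in Q_v$ to $v$ is the polygonal path
\[
(x,y,t)\to(i,y,t)\to(i,j,t)\to(i,j,k).
\]
Let $\phi_v(z)$ be the minimum of $f$ on this route. The function $\phi_v$ is continuous on $Q_v$.

\begin{lem}\label{lem:round}
Every $z\in\Omega$ can be rounded to a grid point $v$ with $\phi_v(z)=f(z)$. If $z$ lies on $d$ or on $u$, then so does $v$.
\end{lem}
\begin{proof}
If one coordinate varies between consecutive integers, then $A(x,t)-B(y,t)$ is affine in that coordinate, so $f$ is convex in it. From any interior point of an interval, a convex function is nondecreasing towards at least one of the two ends. Round $x$, then $y$, then $t$, each in such a direction, and leave integer coordinates unchanged. This traces the route to a grid point $v$ without decreasing $f$, and it preserves membership of $d$ and of $u$.
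\end{proof}

For a threshold $\e$, the \emph{obstacle} of $v$ is the compact set $o_v=\{z\in Q_v\mid\phi_v(z)\ge\e\}$. If $z\in o_v$, then the whole route from $z$ lies in $o_v$, because the route from any of its points is a final part of it. Hence a nonempty obstacle is connected and contains $v$. By Lemma~\ref{lem:round}, the union of the obstacles is exactly the set where $f\ge\e$.

Let $G$ be the directed graph on the grid points that has an edge $(a,b)$ whenever a point of $Q_a$ dominates a point of $Q_b$. Loops are included. The \emph{weight} of the edge is
\begin{equation}\label{eq:w}
w(a,b)=\max\big\{\min(\phi_a(z),\phi_b(z'))\ \big|\ z\in Q_a,\ z'\in Q_b,\ z\succeq z'\big\}.
\end{equation}
Thus $w(a,b)\ge\e$ if and only if a point of $o_a$ dominates a point of $o_b$.

\subsection{Freespace Cuts}\label{sec:cuts}

A \emph{cut} is a walk in $G$, with at least one edge, from a grid point on $d$ to a grid point on $u$. Its \emph{width} is the smallest weight of its edges. The loop at the origin is a cut and $G$ is finite, so there is a largest width $\omega$. We show in Lemmas~\ref{lem:lower} and~\ref{lem:upper} that $\omega=\delta$.

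\begin{lem}\label{lem:lower}
Every matching has cost at least $\omega$.
\end{lem}
\begin{proof}
Take a cut $v_0,\dots,v_m$ of width $\omega$, and consider the obstacles for $\e=\omega$. Those of $v_0,\dots,v_m$ are nonempty. Suppose that a matching has cost less than $\omega$, and let $h(x,y,t)=y-\pi_t(x)$. This continuous function has no zero on any obstacle, so its sign is constant on each.

Since $h\le0$ on $d$, it is negative on $o_{v_0}$. Since $z\succeq z'$ implies $h(z)\ge h(z')$, it is negative on $o_{v_1},\dots,o_{v_m}$ in turn. But $v_m\in u$ gives $h(v_m)\ge0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:upper}
For every $\e>\omega$ there is a matching of cost at most $\e$.
\end{lem}
\begin{proof}
Let $R$ consist of the grid points on $d$ and all grid points reachable from them along edges of weight at least $\e$. Put $D=\bigcup_{v\in R}o_v$ and $U=\bigcup_{v\notin R}o_v$. These sets are compact, and their union is the set where $f\ge\e$. No point of $D$ dominates a point of $U$, as no edge of weight at least $\e$ leaves $R$. In particular $D$ and $U$ are disjoint.

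By Lemma~\ref{lem:round}, a point of $U\cap d$ would lie in the obstacle of a grid point on $d$, and hence in $D$. So $U\cap d=\emptyset$. Likewise, a point of $D\cap u$ would lie in $o_a\cap o_b$ for some $a\in R$ and some grid point $b\in u$. Then $w(a,b)\ge\e$, which gives a cut of width greater than $\omega$. So $D\cap u=\emptyset$.

Let $K=D\cup d$. Points of $d$ dominate only points of $d$, so no point of $K$ dominates a point of $U$. By compactness there is an $\eta>0$ such that
\begin{equation}\label{eq:gap}
\max\{y-y_0,\ x_0-x,\ |t_0-t|\}\ge\eta
\qquad\text{for all }(x_0,y_0,t_0)\in K\text{ and }(x,y,t)\in U.
\end{equation}
Choose $L>P/\eta$ so large that $y_0\le Lx_0$ for all $(x_0,y_0,t_0)\in K$. This is possible because $y_0\le x_0$ on $d$, and the compact set $D$ avoids the plane $x=0$. Define
\begin{equation}\label{eq:pi}
\pi_t(x)=\max_{(x_0,y_0,t_0)\in K}\Big(y_0-L\max\{x_0-x,\ |t_0-t|\}\Big).
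\end{equation}
This function is Lipschitz in $(x,t)$, nondecreasing in $x$, and at most $P$. Moreover $\pi_t(x)\ge y$ for $(x,y,t)\in K$. As $d\subseteq K$, we get $\pi_t(0)\ge0$ and $\pi_t(P)=P$. The choice of $L$ gives $\pi_t(0)\le0$. So $\pi$ is a matching, and no point of $D$ lies strictly above it.

Every $(x,y,t)\in U$ does lie strictly above it. Indeed, by Equation~\ref{eq:gap}, each term in Equation~\ref{eq:pi} is at most $y-\eta$ or at most $P-L\eta<0$.

Finally, suppose that $f(z)>\e$ at a point $z$ of the matching. Then $z\notin U$, so $z\in D$, and hence $z\notin u$. We can therefore increase the $y$-coordinate of $z$ slightly while staying in $\Omega$, keeping $f>\e$, and avoiding the closed set $U$. This gives a point of $D$ strictly above the matching, a contradiction.
\end{proof}

Together, the two lemmas give the following.

\begin{thm}\label{thm:dual}
The distance $\delta$ is the largest width of a cut. In particular, it is the weight of an edge of $G$.
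\end{thm}

\subsection{A Decision Algorithm}\label{sec:decision}

By Theorem~\ref{thm:dual}, deciding whether $\delta>\e$ is a reachability problem on the edges of weight greater than $\e$. The graph $G$ has $O(P^2T)$ vertices but $\Theta(P^4T)$ edges, so we search it without building it.

For a grid point $v=(i,j,k)$, consider the set of times
\[
J_v=\{t\mid (i,j,t)\in Q_v\text{ and }\phi_v(i,j,t)>\e\}.
\]
It is empty or an interval containing $k$. Its two halves are $J_v^-=J_v\cap(-\infty,k]$ and $J_v^+=J_v\cap[k,\infty)$. A \emph{column} consists of the $P+1$ grid points with given $i$ and $k$. Within a column, the sets $J_v^-$ are totally ordered by inclusion, since the nonempty ones are intervals with greatest element $k$. The same holds for the sets $J_v^+$, with least element $k$.

We access the geometry only through two operations, each involving a constant number of quadrilaterals and taking constant time.
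\begin{enumerate}
\item[a)] Compute the weight of an edge.
\item[b)] Given $v$ and $v'$ in one column and a sign $\pm$, compute the set of $\e$ for which $J_v^\pm\subseteq J_{v'}^\pm$, as a union of $O(1)$ intervals. We call their endpoints \emph{breakpoints}.
\end{enumerate}
These correspond to the constant-time operations of~\cite{BOS}, which find the critical value for two obstacles and intersect two endpoint functions. They are available for fixed $n$ and any fixed semialgebraic norm, such as $L^1$, $L^2$ or $L^\infty$. In that case $w(a,b)>\e$ and $J_v^\pm\subseteq J_{v'}^\pm$ are first-order formulas of constant size in $\e$ and $O(1)$ input numbers. By quantifier elimination~\cite{Tarski}, both operations reduce to finding and comparing roots of polynomials of constant degree.

\begin{lem}\label{lem:lists}
Given $\e$, we can build in $O(P^3T)$ time a collection of lists, each of at most $P+1$ grid points, and assign $O(P)$ of them to each grid point $a$, such that:
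\begin{enumerate}
\item[(i)] the entries of the lists of $a$ are exactly the out-neighbours of $a$ in $G$;
\item[(ii)] in each list of $a$, the entries $b$ with $w(a,b)>\e$ form a prefix.
\end{enumerate}
If $\e$ lies in an open interval without breakpoints, then the same lists satisfy (ii) for every threshold in that interval.
\end{lem}
\begin{proof}
The out-neighbours of $a=(i,j,k)$ are the grid points $b=(i',j',k')$ with $i'\ge i-2$, $j'\le j+2$ and $|k'-k|\le2$. Only $O(P)$ of them have $i'<i$ or $j'>j$. We give each of those a list of its own, for which (ii) is trivial.

For the others, $i'\ge i$ and $j'\le j$, and we claim that
\begin{equation}\label{eq:overlap}
w(a,b)>\e\iff J_a\cap J_b\ne\emptyset .
\end{equation}
If $t\in J_a\cap J_b$, use $z=(i,j,t)$ and $z'=(i',j',t)$ in Equation~\ref{eq:w}. Conversely, let $w(a,b)>\e$ be attained by points $z$ and $z'$ at time $t$. Their routes pass through $(i,j,t)$ and $(i',j',t)$, so $t\in J_a\cap J_b$.

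For each grid point $(i',j,k')$ and each sign, let $\Lambda^\pm(i',j,k')$ list the grid points $b=(i',j',k')$ with $j'\le j$ in order of decreasing $J_b^\pm$. It arises from a copy of $\Lambda^\pm(i',j-1,k')$ by inserting one entry, so all these lists take $O(P^3T)$ time to build. For each column $(i',k')$ with $i'\ge i$ and $|k'-k|\le2$, assign to $a$ the list $\Lambda^-(i',j,k')$ if $k\le k'$, and the list $\Lambda^+(i',j,k')$ otherwise. This gives (i).

Suppose that $k\le k'$; the other case is symmetric. If $J_a$ and $J_b$ share a time after $k'$, then they also share $k'$. So $J_a$ meets $J_b$ exactly when it meets $J_b^-$. The sets $J_b^-$ shrink along the list, so (ii) follows from Equation~\ref{eq:overlap}.

We used only the inclusions among the sets $J_b^\pm$ within columns, and these do not change on an open interval without breakpoints.
\end{proof}

\begin{thm}\label{thm:decision}
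We can decide whether $\delta>\e$ in $O(P^3T)$ time.
\end{thm}
\begin{proof}
Build the lists and put the grid points on $d$ in a queue. To process a grid point $a$ from the queue, visit each of its lists and keep deleting the first entry $b$ as long as $w(a,b)>\e$. Each deleted entry joins the queue, unless it has been there before.

Entries leave a list only from the front. So by Lemma~\ref{lem:lists}, once $a$ has been processed, every $b$ with $w(a,b)>\e$ has been deleted from a list of $a$, either at that point or earlier. Conversely, every deletion follows such an edge from a processed point. Hence a grid point on $u$ is deleted from some list if and only if there is a cut of width greater than $\e$, that is, if and only if $\delta>\e$.

Each grid point is processed at most once and visits $O(P)$ lists. There are $O(P^3T)$ deletions in total.
\end{proof}

\subsection{Weighted Median Search}\label{sec:search}

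It remains to find $\delta$ among the edge weights. We run binary searches on many sorted sequences at once. Recall that a \emph{weighted median} of $M$ positively weighted numbers is one of them, $m$, such that the numbers $\le m$ and the numbers $\ge m$ each carry at least half of the total weight. It can be found deterministically in $O(M)$ time~\cite{BFPRT,JM}.

\begin{lem}\label{lem:search}
Suppose we have constant-time access to the terms of $M$ nonincreasing sequences of length at most $N$. Using $O(\log(MN))$ calls to the decision algorithm and $O(M\log(MN))$ further time, we can find the largest term $\e_1<\delta$ and the smallest term $\e_2\ge\delta$. If there is no such term, we return $-\infty$ or $+\infty$, respectively.
\end{lem}
\begin{proof}
Start with $\e_1=-\infty$ and $\e_2=+\infty$, and keep in each sequence a contiguous range of live terms, initially all of them. In each round, weight the middle term of every nonempty range by the length of that range, and find a weighted median $m$ of these terms.

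If $\delta>m$, replace $\e_1$ by $\max(\e_1,m)$, and in each range whose middle term is at most $m$, discard that term and all later ones. Otherwise replace $\e_2$ by $\min(\e_2,m)$, and in each range whose middle term is at least $m$, discard that term and all earlier ones. No discarded term can improve $\e_1$ or $\e_2$.

The affected ranges hold at least half of the live terms, and each loses at least half of its terms. So every round discards at least a quarter of the live terms, and none remain after $O(\log(MN))$ rounds.
\end{proof}

\begin{thm}\label{thm:main}
The synchronous dynamic \FD{} between two moving curves of size $P\times T$ can be computed in $O(P^3T\log(PT))$ time.
\end{thm}
\begin{proof}
There are $O(PT)$ columns with $O(P^2)$ pairs each, and hence $O(P^3T)$ breakpoints. Apply Lemma~\ref{lem:search} to them, as sequences of length one. We obtain $\e_1<\delta\le\e_2$ with no breakpoint in $(\e_1,\e_2)$. Build the lists of Lemma~\ref{lem:lists} for any one threshold in this interval, and clamp the weights to
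\[
\bar w(a,b)=\min(\e_2,\max(\e_1,w(a,b))).
\]

Along each list of $a$, the values $\bar w(a,b)$ are nonincreasing. Otherwise, a threshold strictly between two values in increasing order would lie in $(\e_1,\e_2)$ and violate~(ii). We thus have $O(P^3T)$ nonincreasing sequences of length at most $P+1$, one for each grid point and each of its lists. Any of their terms can be computed on demand in constant time.

By Theorem~\ref{thm:dual}, some edge has weight $\delta$, and clamping leaves this weight unchanged. So by~(i), $\delta$ is a term of one of the sequences. A second application of Lemma~\ref{lem:search} returns it as the smallest term that is at least $\delta$. By Theorem~\ref{thm:decision}, each application takes $O(P^3T\log(PT))$ time.
\end{proof}

\section{Conclusion}

We described the synchronous dynamic \FD{} as the width of a widest cut, and computed it with a graph search and two median searches. The description uses only that $f$ is continuous and convex in each coordinate separately between consecutive integers.

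The decision algorithm spends $O(P)$ time per grid point. We leave open whether this can be reduced to polylogarithmic time, which would bring the running time close to the size of the freespace diagram.

\end{document}
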